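\documentclass{article}
\usepackage[margin=1in]{geometry}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}

\newcommand{\F}{\mathbb{F}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\cV}{\mathcal{V}}
\newcommand{\Sw}{\mathrm{Sw}}
\newcommand{\Tor}{\mathrm{Tor}}
\newcommand{\tor}{\mathrm{tor}}
\newcommand{\ch}{\operatorname{ch}}
\newcommand{\coker}{\operatorname{coker}}
\newcommand{\el}{\mathsf{e}}
\newcommand{\sh}{\langle 1\rangle}

\title{The homology of the ordered configuration spaces of trees and cactus graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We compute the homology of the ordered configuration spaces of every tree, and more generally of every cactus graph, in all degrees and for all numbers of particles.
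The answer is a closed formula for the Betti numbers over any field and, in characteristic zero, for the characters of the symmetric groups.
It comes from a formula, valid for all finite graphs, that involves one universal series for each $2$-connected block.
We evaluate this series for cycles and for multiple edges, and deduce that graphs built from these blocks have ordered configuration spaces with torsion-free homology.
We also prove an analogue for all graphs of the freeness theorem of Church--Ellenberg--Farb: under the insertion of particles at a leaf, rational homology is the direct sum of a free FI-module and a free FI$_{1,o}$-module.
\end{abstract}

\section{Introduction}

The Betti numbers of the ordered configuration spaces of the plane have been known since the 1960s.
For graphs, whose configuration spaces were brought to prominence by Ghrist \cite{Ghr}, the corresponding calculation has been missing even for trees.

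For a finite graph $\Gamma$, the \emph{ordered configuration space of $n$ particles} is
\[
F_n(\Gamma):=\{(x_1,\dots,x_n)\in\Gamma^n \mid x_i\neq x_j \text{ for } i\ne j\}.
\]
Its quotient by $S_n$ is the \emph{unordered} configuration space, whose homology is known for all trees \cite{Far,MS,Ram}.
In the ordered case, Ghrist computed the Betti numbers of star graphs, Gal \cite{Gal} found the Euler characteristic of every $F_n(\Gamma)$, and two particles are treated in \cite{BF,KP}.
Chettih--L\"utgehetmann \cite{CL} proved that trees with loops have torsion-free homology generated by product classes, without determining its rank.
Hainaut--Knudsen--Wawrykow \cite{HKW} found the leading term of the Betti numbers as $n\to\infty$, and left their exact behavior open.
See \cite{RY} for a recent account of how few exact calculations exist.

\subsection{Generators and Betti Numbers}

Wawrykow \cite{Waw} showed that inserting particles at $k$ leaves makes $H_i(F_\bullet(\Gamma))$ a module over a category FI$_{k,o}$, which remembers the order of insertion at each leaf.
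He determined the degrees in which this module is generated when $\Gamma$ is a star.
Our starting point is that counting such generators for a graph cut open at a vertex is equivalent to computing the homology of the uncut graph.

Throughout, graphs are finite and have no isolated points or circle components, and bivalent vertices are suppressed.
A vertex $v$ is \emph{essential} if its valence $d_v$ is at least $3$, and $\cV$ is the set of essential vertices.
For $W\subseteq\cV$, let $\Gamma[W]$ be the graph with vertex set $W$ formed by the non-loop edges with both ends in $W$.
Let $c(W)$ be the number of components of $\Gamma[W]$, and let $f(W)$ be the number of edges of $\Gamma$ with no end in $W$.
Fix a field $\F$ and set
\[
h(\Gamma):=\sum_{i,n\ge0}\dim H_i\big(F_n(\Gamma);\F\big)\,q^i\frac{t^n}{n!}.
\]

\begin{thm}\label{trees}
If $\Gamma$ is a tree, or a tree with loops attached, then
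\[
h(\Gamma)=\sum_{W\subseteq\cV}\frac{\big((1+q)e^t\big)^{c(W)}\big(1+q(1-t)e^t\big)^{|W|-c(W)}}{(1-t)^{f(W)}}\prod_{v\in\cV\setminus W}q\big((d_v-1)t-1\big).
\]
\end{thm}

At $q=-1$ only $W=\emptyset$ survives, and we recover Gal's formula.
The unordered Betti numbers of a tree depend only on its valences \cite{Ram}. The ordered ones depend on its shape; see Section \ref{appendix}.

The formulas in this paper have two readings.
In the \emph{numerical reading}, valid over any field, $h(\Gamma)$ is as above and
\[
\sigma=e^t,\qquad \el_j=t^j/j!,\qquad s_\lambda=(\dim V_\lambda)\,t^{|\lambda|}/|\lambda|!,
\]
where $V_\lambda$ is the Specht module of the partition $\lambda$.
In the \emph{equivariant reading}, valid in characteristic zero, $s_\lambda$ is the Schur function,
\[
t=s_1,\qquad \sigma=\sum_{n\ge0}s_n,\qquad \el_j=s_{1^j},\qquad h(\Gamma)=\sum_{i,n}q^i\ch H_i\big(F_n(\Gamma);\F\big),
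\]
and $\ch$ is the Frobenius characteristic.
Thus Theorem \ref{trees}, with $\sigma$ in place of $e^t$, also gives the multiplicity of every irreducible representation.

Theorem \ref{trees} is a case of a formula for all graphs.
A \emph{block} of a loopless graph is a maximal connected subgraph that has an edge and has no cut vertex of its own.

\begin{thm}\label{blocks}
For every block $B$ there is a series $\varepsilon_B$, depending only on $B$ and $\F$, such that every graph $\Gamma$ satisfies
\begin{equation}\label{main}
h(\Gamma)=\sum_{W\subseteq\cV}\frac{\big((1+q)\sigma\big)^{c(W)}}{(1-t)^{f(W)}}\prod_{B\text{ a block of }\Gamma[W]}\varepsilon_B\prod_{v\in\cV\setminus W}q\big((d_v-1)t-1\big).
\end{equation}
\end{thm}

We evaluate $\varepsilon_B$ for two families of blocks.
Let $\Theta_k$ consist of two vertices joined by $k$ edges, and let $C_r$ be the cycle with $r$ vertices.

\begin{thm}\label{multi}
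For $k=1,2$ we have $\varepsilon_{\Theta_k}=1+q(1-t)^k\sigma$.
For $k\ge3$ we have $\varepsilon_{\Theta_k}=1+q\big(1-(k-1)t+g_k\big)$, where
\[
g_k=\tbinom{k-1}{2}s_2+\Big(\tbinom{k-1}{2}-1\Big)s_{11}+
\begin{cases}
s_{21}+2s_{111}+s_{22}&\text{if }k=3,\\
2s_{111}&\text{if }k=4,\\
0&\text{if }k\ge5.
\end{cases}
\]
\end{thm}

The series $g_k$ counts the generators found in \cite{Waw} for the star with $k$ leaves.
Cycles are harder, and their answer depends on $r$ modulo $3$.

\begin{thm}\label{cycles}
Set $z=(1-t)\sigma$ and $\Omega_a=\sigma\sum_{i\ge0}(-1)^i\el_{a+i}$.
For $r\ge3$ and $m=\lfloor(2r+1)/3\rfloor$,
\begin{equation}\label{cycleformula}
(1+q)\,\sigma\,\varepsilon_{C_r}=(1+qz)^r-(-q)^m(1-z)^r+(1+q)\sum_{j=0}^{m-1}q^j\,\Omega_{3j+1}.
\end{equation}
\end{thm}

A \emph{cactus} is a graph in which each edge lies on at most one cycle.

\begin{cor}\label{cactus}
Suppose that every block of $\Gamma[\cV]$ is a cycle or has two vertices; this holds for every cactus.
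Then Theorems \ref{blocks}--\ref{cycles} give all Betti numbers and all rational $S_n$-characters of $F_n(\Gamma)$ in closed form, and $H_i(F_n(\Gamma);\Z)$ is torsion-free for all $i$ and $n$.
\end{cor}

To our knowledge, this is the first exact calculation, for all $i$ and $n$, for a family of connected graphs with arbitrarily many essential vertices.
It also proves the torsion-freeness conjecture recorded in \cite[Conjecture 1.7]{HKW} for these graphs, extending \cite{CL}.
We do not evaluate $\varepsilon_B$ for any other block.

Finally, we describe the module structure at a leaf.
Church--Ellenberg--Farb \cite{CEF} proved that the homology of the ordered configuration spaces of an open manifold of dimension at least $2$ is a free FI-module.
For graphs, exactly one more kind of summand occurs.
We write $M^{\mathrm{FI}}(-)$ and $M^{\mathrm{FI}_{1,o}}(-)$ for the free modules on a sequence of symmetric group representations.

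\begin{thm}\label{free}
Let $\F$ have characteristic zero, and let $\Gamma$ be any graph with a leaf adjacent to an essential vertex $v$.
Under insertion at this leaf,
\[
H_i\big(F_\bullet(\Gamma);\F\big)\cong M^{\mathrm{FI}}(Q_i)\oplus M^{\mathrm{FI}_{1,o}}(P_i)
\]
as FI$_{1,o}$-modules.
The series $(1+q)\sigma\sum_iq^i\ch Q_i$ is the sum of the terms of \eqref{main} with $v\in W$, and $\sum_iq^i\ch P_i=(1-t)\big(h(\Gamma)-\sigma\sum_iq^i\ch Q_i\big)$.
\end{thm}

Several ingredients are borrowed.
Vertex explosion is due to An--Drummond-Cole--Knudsen \cite{ADK}, and was used for ordered configurations in \cite{HKW}.
Deducing freeness from the maps that forget particles is an idea of \cite{CEF}.
The module $S$ below plays the role of the sinks of \cite{CL}, and the complex $M$ of Section \ref{cyclesection} is the beginning of a Golod--Shafarevich complex.

\subsection{Structure of the Paper}
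Section \ref{complex} recalls a chain model for $F_n(\Gamma)$ and writes it in terms of a free associative algebra.
In Section \ref{vertexsection} we analyze the explosion of one vertex.
In Section \ref{blocksection} we explode all of the vertices and prove Theorems \ref{trees}, \ref{blocks}, \ref{multi} and \ref{free}.
Section \ref{cyclesection} proves Theorem \ref{cycles} and Corollary \ref{cactus}.
Section \ref{appendix} is a short appendix of examples.

\section{$F_n(\Gamma)$ and $\Sw(\Gamma)$}\label{complex}

In this section we replace labeled particles by the letters of a free algebra, so that ordinary graded algebra can be used in place of twisted algebra.

Let $V$ be the $\F$-vector space with basis $x_1,\dots,x_N$, where $N\ge2$, graded by $\Z^N$.
Let $T$ be its tensor algebra and $S$ its symmetric algebra, so that $S=T/I$ for the ideal $I$ generated by commutators.
All modules below have a nonnegative $\Z^N$-grading with finite-dimensional pieces, and a homological grading.
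We write $[X]\in\Z[[x_1,\dots,x_N]][q]$ for the Hilbert series of $X$, where $q$ records homological degree, and $X\sh$ for the shift with $[X\sh]=q[X]$.
From now on
\[
t=[V],\qquad \tau=[T]=\frac1{1-t},\qquad \sigma=[S],\qquad \el_j=[\Lambda^jV].
\]
The algebra $T$ has global dimension one, so graded submodules of free $T$-modules are free.

Orient the edges of $\Gamma$.
For $v\in\cV$, let $\delta_v$ be the $(d_v-1)$-dimensional space spanned by the differences $a-b$ of half-edges at $v$.
The \emph{\'Swi\k{a}tkowski complex} is
\[
\Sw(\Gamma):=\bigotimes_{\text{edges}}T\;\otimes\;\bigotimes_{v\in\cV}\big(\F\oplus(V\otimes\delta_v)\sh\big).
\]
For $x\in V$ and a half-edge $a$, let $x_a$ multiply the corresponding copy of $T$ by $x$, on the left if $a$ is initial and on the right if $a$ is terminal.
Operators at distinct half-edges commute.
The differential sends $x\otimes(a-b)$ to $x_a-x_b$.
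Each leaf gives an action of $T$ by chain maps, so a set $L$ of leaves gives an action of $T^{\otimes L}$; reversing words lets us pass between left and right actions.
Write $H(\Gamma)$ for the homology of $\Sw(\Gamma)$.

\begin{thm}[\'Swi\k{a}tkowski \cite{Swi}, L\"utgehetmann \cite{Lut}; see {\cite[Theorem 3.14]{HKW}}]\label{model}
For $n\le N$, the part of $H(\Gamma)$ in multidegree $x_1\cdots x_n$ is $H_*(F_n(\Gamma);\F)$.
This identification respects the action of $S_n$ and the insertion of particles at leaves.
\end{thm}

Imposing $x_i^2=0$ therefore turns $[H(\Gamma)]$ into the numerical reading of $h(\Gamma)$, up to order $t^N$.
In characteristic zero, Schur--Weyl duality identifies $[H(\Gamma)]$ with the equivariant reading in $N$ variables.
Since $N$ is arbitrary, we may and do set $h(\Gamma)=[H(\Gamma)]$.
This series is multiplicative under disjoint union, and an interval has $h=\tau$.

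We need one more structure, which corresponds to forgetting particles.
The algebra map $T\to T\otimes S$ given by $x\mapsto x\otimes1+1\otimes x$ makes $T$ a comodule over the Hopf algebra $S$.
Take the product of these coactions over the edges and the trivial coaction at the vertices.
We obtain a coaction $\psi$ on $\Sw(\Gamma)$ with
\begin{equation}\label{hopf}
\psi(x_a\xi)=(x_a\otimes1+1\otimes x)\,\psi(\xi).
\end{equation}
In particular $\psi$ commutes with $x_a-x_b$, so it descends to $H(\Gamma)$.
We will use the fundamental theorem of Hopf modules \cite[Theorem 4.1.1]{Swe} in the following form.

\begin{lem}\label{hopflemma}
Let $X$ be an $S$-module with a coaction $\psi$ satisfying \eqref{hopf}.
Then $X\xrightarrow{\psi}X\otimes S\to(X/VX)\otimes S$ is an isomorphism of $S$-modules, where $S$ acts on the second factor of the target.
In particular, $X$ is free.
\end{lem}

In the next section we apply this lemma to the cokernel of the differential at a vertex.

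\section{Generators at a Vertex}\label{vertexsection}

For a set $L$ of leaves of $\Gamma$, let
\[
u_L(\Gamma):=\big[H(\Gamma)\otimes_{T^{\otimes L}}\F\big]
\]
count the minimal generators of $H(\Gamma)$ under insertion at $L$.
This series is multiplicative under disjoint union, and it equals $1$ for an interval with one or both ends in $L$.

The \emph{explosion} $\Gamma_v$ of $\Gamma$ at $v\in\cV$ replaces $v$ by a set $L(v)$ of $d_v$ leaves, one for each half-edge.
Set
\[
u_v(\Gamma):=u_{L(v)}(\Gamma_v),\qquad y_v:=q\big((d_v-1)t-1\big).
\]
By construction, $\Sw(\Gamma)$ is the mapping cone of a chain map $V\otimes\delta_v\otimes\Sw(\Gamma_v)\to\Sw(\Gamma_v)$.
We denote the induced map on homology by
\[
\partial_v\colon V\otimes\delta_v\otimes H(\Gamma_v)\to H(\Gamma_v).
\]

\begin{prop}\label{vertex}
The operators $x_a$ at $v$ all induce the same action on $\coker\partial_v$.
This action makes it a free $S$-module $S\otimes Q$ with $[Q]=u_v(\Gamma)$.
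Consequently,
\[
h(\Gamma)=(1+q)\,\sigma\,u_v(\Gamma)+y_v\,h(\Gamma_v).
\]
\end{prop}

\begin{proof}
The image $J$ of $\partial_v$ is spanned by the elements $\eta=(x_a-x_b)\xi$ with $a\neq b$ half-edges at $v$.
Since $d_v\ge3$, there is a third half-edge $c$ at $v$.
For $x'\in V$, the operator $x'_c$ commutes with $x_a$ and $x_b$, so $x'_c\eta\in J$.
For any half-edge $g$ at $v$ we have $(x'_g-x'_c)\eta\in J$, and hence $x'_g\eta\in J$.
Thus all of the operators at $v$ descend to $\coker\partial_v$, where they do not depend on the half-edge.
They commute there because $x_ax'_b=x'_bx_a$.

So $\coker\partial_v$ is an $S$-module, and its module of minimal generators is $Q=H(\Gamma_v)\otimes_{T^{\otimes L(v)}}\F$.
Since $\partial_v$ is a map of comodules, Lemma \ref{hopflemma} shows that $\coker\partial_v$ is free.
Finally, the long exact sequence of the cone gives $h(\Gamma)=[\coker\partial_v]+q[\ker\partial_v]$, while
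\[
[\ker\partial_v]=[\coker\partial_v]+\big((d_v-1)t-1\big)h(\Gamma_v).\qedhere
\]
\end{proof}

To iterate this, we must count the generators of $H(\Gamma)$ in turn.
Let each factor of $T^{\otimes k}$ act on $S$ by multiplication, and set
\[
\gamma_k:=\sum_{p=0}^2(-1)^p\big[\Tor_p^{T^{\otimes k}}(S,\F)\big].
\]
These Tor groups are computed by the Koszul complex $S\otimes(\F\oplus V\sh)^{\otimes k}$.
It has length $k$, so
\begin{equation}\label{gamma}
\gamma_k=(1-t)^k\sigma\qquad\text{for }k=1,2.
\end{equation}

\begin{prop}\label{leaves}
Let $L$ be a set of $k\ge1$ leaves adjacent to $v\in\cV$.
Then $H(\Gamma)\cong(S\otimes Q)\oplus(\ker\partial_v)\sh$ as $T^{\otimes L}$-modules, where each leaf acts on $S\otimes Q$ by multiplication in $S$.
Moreover,
\[
u_L(\Gamma)=(1+q\gamma_k)\,u_v(\Gamma)+y_v(1-t)^k\,h(\Gamma_v).
\]
\end{prop}

\begin{proof}
The graph $\Gamma_v$ is the disjoint union of a graph $\Gamma'$ and $k$ intervals containing the leaves in $L$.
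Thus $\Sw(\Gamma_v)=\Sw(\Gamma')\otimes T^{\otimes L}$.
Choose inverse chain homotopy equivalences between $\Sw(\Gamma')$ and $H(\Gamma')$ inducing the identity on homology.
Each operator at $v$ acts on only one of the two tensor factors, so these equivalences carry the map whose cone is $\Sw(\Gamma)$ to $\partial_v$.
Hence $\Sw(\Gamma)$ is $T^{\otimes L}$-linearly homotopy equivalent to the cone of $\partial_v$, which gives the direct sum.

Insertion of $x$ at a leaf in $L$ commutes with all operators at $v$, so it is $S$-linear on $\coker\partial_v$.
On $H(\Gamma')\otimes1$ it agrees with insertion of $x$ at the other end of the same interval.
Since $H(\Gamma')\otimes1$ generates $\coker\partial_v$ over $S$, the leaf acts by multiplication by $x$.

We now have an exact sequence of $T^{\otimes L}$-modules
\[
0\to\ker\partial_v\to G_1\to G_0\to S\otimes Q\to0,
\]
in which $G_0$ and $G_1$ are free, with generators counted by $(1-t)^kh(\Gamma_v)$ and $(d_v-1)t(1-t)^kh(\Gamma_v)$.
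Let $J$ be the image of $G_1$, and let a bar denote $-\otimes_{T^{\otimes L}}\F$.
There are exact sequences
\[
0\to\Tor_1(S,\F)\otimes Q\to\overline J\to\overline{G_0}\to Q\to0,\qquad
0\to\Tor_2(S,\F)\otimes Q\to\overline{\ker\partial_v}\to\overline{G_1}\to\overline J\to0.
\]
Therefore $[\overline{\ker\partial_v}]=[\overline{G_1}]-[\overline{G_0}]+\gamma_k[Q]$.
Multiplying by $q$ and adding $[Q]$ gives the formula.
\end{proof}

Next we apply Proposition \ref{vertex} at all of the vertices at once.

\section{The Block Formula}\label{blocksection}

For $X\subseteq\cV$, let $\Gamma_X$ be the result of exploding every vertex in $X$, and define
\[
\varphi(\Gamma):=\sum_{X\subseteq\cV}h(\Gamma_X)\prod_{w\in X}(-y_w).
\]
Explosion does not change the valences of the other vertices, so inclusion--exclusion gives
\begin{equation}\label{inversion}
h(\Gamma)=\sum_{X\subseteq\cV}\varphi(\Gamma_X)\prod_{w\in X}y_w.
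\end{equation}
The series $\varphi$ is multiplicative under disjoint union and equals $\tau$ on an interval.
The point is that it forgets most of the graph.

\begin{lem}\label{epsilon}
If $\Gamma$ is connected and $\cV\neq\emptyset$, then $\varphi(\Gamma)=(1+q)\sigma\,\varepsilon$, where $\varepsilon$ depends only on the graph $G=\Gamma[\cV]$.
If $G$ is a point, then $\varepsilon_G=1$.
If $G$ is the union of two connected subgraphs $G_1$ and $G_2$ meeting in a single vertex, then $\varepsilon_G=\varepsilon_{G_1}\varepsilon_{G_2}$.
\end{lem}

\begin{proof}
Fix $v\in\cV$, and pair the terms $X$ and $X\cup\{v\}$ in the definition of $\varphi$.
Proposition \ref{vertex} gives $\varphi(\Gamma)=(1+q)\sigma\,\varepsilon$ with
\begin{equation}\label{epsformula}
\varepsilon=\sum_{X\subseteq\cV\setminus\{v\}}u_v(\Gamma_X)\prod_{w\in X}(-y_w).
\end{equation}
Our ring of series is an integral domain, so $\varepsilon$ does not depend on $v$.
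A leaf or loop at $v$ becomes, after explosion, an interval with an end in $L(v)$, and it contributes a factor $1$ to $u_v$.
So $\varepsilon$ is unchanged if we add or remove leaves and loops at $v$ while keeping $v$ essential.
As $v$ was arbitrary, $\varepsilon$ depends only on $G$, and it is $1$ when $G$ is a point.

For the last claim, take $v$ to be the common vertex of $G_1$ and $G_2$.
Exploding $v$ separates the two sides, so the sum \eqref{epsformula} is the product of the corresponding sums for $G_1$ and $G_2$.
\end{proof}

Every connected loopless graph $G$ becomes some $\Gamma[\cV]$ after attaching leaves, so $\varepsilon_G$ is always defined.

\begin{proof}[Proof of Theorem \ref{blocks}]
Let $W=\cV\setminus X$.
The graph $\Gamma_X$ consists of $f(W)$ intervals and one connected graph for each component of $\Gamma[W]$.
By Lemma \ref{epsilon},
\[
\varphi(\Gamma_X)=\tau^{f(W)}\big((1+q)\sigma\big)^{c(W)}\prod_B\varepsilon_B,
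\]
where $B$ runs over the blocks of $\Gamma[W]$.
Substitute this into \eqref{inversion}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{free}]
Apply Proposition \ref{leaves} with $k=1$.
The module $\ker\partial_v$ is a submodule of a free $T$-module, so it is free.
Thus $H(\Gamma)\cong(S\otimes Q)\oplus(T\otimes P)$ for some $P$.
In characteristic zero every choice can be made in the semisimple category of polynomial functors of $V$.
Schur--Weyl duality then turns $S\otimes Q$ into a free FI-module and $T\otimes P$ into a free FI$_{1,o}$-module.

By \eqref{main} for $\Gamma_v$, the terms of \eqref{main} for $\Gamma$ with $v\notin W$ sum to $y_vh(\Gamma_v)$.
By Proposition \ref{vertex}, the remaining terms sum to $(1+q)\sigma[Q]$.
The formula for $[P]$ follows from $h(\Gamma)=\sigma[Q]+\tau[P]$.
\end{proof}

\subsection{Multiple edges and trees}

We now evaluate $\varepsilon$ on blocks with two vertices.

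\begin{proof}[Proof of Theorem \ref{multi}]
Form $\Gamma$ by attaching two leaves to each of the vertices $v,w$ of $\Theta_k$.
Apart from intervals, $\Gamma_v$ is a star centered at $w$, and $k$ of its $k+2$ leaves lie in $L(v)$.
Proposition \ref{leaves} gives $u_v(\Gamma)=1+q\gamma_k+y_w\tau^2$, while $u_v(\Gamma_w)=\tau^2$.
So \eqref{epsformula} yields
\[
\varepsilon_{\Theta_k}=1+q\gamma_k.
\]
For $k\le2$ we are done by \eqref{gamma}.

Let $k\ge3$.
Both readings are determined by the multidegrees $x_1\cdots x_n$.
In this multidegree, the Koszul complex $S\otimes(\F\oplus V\sh)^{\otimes k}$ has a basis of partial injections from $\{1,\dots,k\}$ to $\{1,\dots,n\}$.
It is the augmented chain complex of the chessboard complex $\mathrm{Ch}_{k,n}$, which is the nerve complex studied in \cite{Waw}.
So $\Tor_p$ contributes $\widetilde H_{p-1}(\mathrm{Ch}_{k,n};\F)$.

The complex $\mathrm{Ch}_{k,n}$ is empty for $n=0$, consists of $k$ points for $n=1$, and is connected for $n\ge2$.
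Hence $\gamma_k=1-(k-1)t+g_k$, where $g_k$ records the groups $H_1(\mathrm{Ch}_{k,n};\F)$.
The integral first homology vanishes when $n\ge3$ and $k+n\ge8$ \cite{BLVZ}, \cite[Section 5]{Waw}.
In the remaining cases it is free abelian: $\mathrm{Ch}_{k,2}$ is a graph, $\mathrm{Ch}_{3,3}$ collapses to a graph, and $\mathrm{Ch}_{3,4}$ and $\mathrm{Ch}_{4,3}$ are tori.

The equivariant Euler characteristic is $\sum_p(-1)^p\binom kp s_1^p\,s_{n-p}$.
In the four cases it equals, respectively,
\[
\tbinom{k-1}{2}s_2+\Big(\tbinom{k-1}{2}-1\Big)s_{11},\qquad s_{21}+2s_{111},\qquad s_{22}-s_{1111},\qquad 2s_{111}-s_3.
\]
For the two graphs this is the character of $H_1$.
For the two tori $H_1$ has rank $2$, so its character is the positive part.
\end{proof}

\begin{proof}[Proof of Theorem \ref{trees}]
Each $\Gamma[W]$ is a forest, so it has $|W|-c(W)$ blocks, all equal to $\Theta_1$.
Apply Theorems \ref{blocks} and \ref{multi}.
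\end{proof}

For a cycle we must count generators at two leaves that are far apart, which Proposition \ref{leaves} does not do.
This is the subject of the next section.

\section{Cycles}\label{cyclesection}

Fix $\ell\ge1$.
Let $\Pi_s$ be an interval with $\ell$ leaves attached at each of $s$ interior points, and let $O_r$ be a circle with $\ell$ leaves attached at each of $r$ points.
The two ends of the interval make $Y_s:=H(\Pi_s)$ a $T$-bimodule.
Set
\[
A_s:=Y_s/VY_s,\qquad h_s:=[Y_s],\qquad u_s:=[A_s],\qquad y:=q\big((\ell+1)t-1\big)\tau^\ell,\qquad \alpha:=1+qz,
\]
where $z=(1-t)\sigma$.
We have $h_0=\tau$ and $u_0=1$, and Propositions \ref{vertex} and \ref{leaves} give
\begin{equation}\label{pathrec}
h_{s+1}=(1+q)\sigma u_s+y\tau h_s,\qquad u_{s+1}=\alpha u_s+yh_s,
\end{equation}
as well as
\begin{equation}\label{sun}
h(O_{s+1})=(1+q)\,\sigma\,[A_s/A_sV]+yh_s.
\end{equation}
Our task is thus to count the generators of the right $T$-module $A_s$.
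We will show that $A_s$ is the sum of a free $T$-module and an $S$-module, and we will find the Hilbert series and the higher Tor groups of the latter.

\subsection{A smaller model}

\begin{lem}\label{small}
The complex of bimodules $\Sw(\Pi_1)$ is quasi-isomorphic to a two-term complex
\[
M=\big(T\otimes\Lambda\otimes T\longrightarrow T\big),
\]
where $\Lambda=\Lambda^2V\oplus\Lambda'$, the differential sends $x\wedge x'$ to $xx'-x'x$ and $\Lambda'$ to zero, and $q[\Lambda]=q(1-t)+y$.
\end{lem}

\begin{proof}
By Proposition \ref{leaves}, $\Sw(\Pi_1)$ is a free presentation of the bimodule $S$.
A minimal presentation is $T\otimes(V\oplus\Lambda^2V)\otimes T\to T\otimes T$, with relations $x\otimes1-1\otimes x$ and $(xx'-x'x)\otimes1$.
Any graded free presentation is the direct sum of a minimal one, a contractible complex, and a free module $(T\otimes\Lambda'\otimes T)\sh$ with zero differential.
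Since $T\otimes V\otimes T\to T\otimes T$ is injective with cokernel $T$, we obtain $M$.
Comparing Euler characteristics gives $\tau-\tau^2[\Lambda]=\tau^{\ell+2}(1-(\ell+1)t)$, which is the last claim.
\end{proof}

All of these complexes are free on each side, and $\Sw(\Pi_s)$ is the $s$-th tensor power of $\Sw(\Pi_1)$ over $T$.
So we may identify $Y_s$ with the homology of $M^s:=M\otimes_T\cdots\otimes_TM$.
Give $\Lambda$ the trivial coaction.
Since commutators are coinvariant, $M^s$ is a complex of comodules satisfying \eqref{hopf} on both sides.
The inclusion $T\subseteq M$ gives maps $\rho\colon M^s\to M^s\otimes_TM=M^{s+1}$ of bimodules and of comodules.

Call a right $T$-module $X$ \emph{split} if it is the direct sum of a free $T$-module and an $S$-module.
The second summand is then the submodule $X^{\tor}$ of elements killed by $I$.
Let $K$ be the $S$-module defined by the exact sequence
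\begin{equation}\label{K}
0\to K\to V\otimes S\to S\to\F\to0,
\end{equation}
and set $\kappa:=[K]=1-z$.
We let $x\in V$ act on $K\otimes X$ by $x\otimes1+1\otimes x$.
For an $S$-module $D$, write $\beta_i(D):=[\Tor_i^S(D,\F)]$.

\begin{lem}\label{split}
Let $X$ be split and let $D$ be an $S$-module.
\begin{enumerate}
\item Every submodule of $X$ is split.
\item The module $X\otimes_TS$ is the sum of $X^{\tor}$ and a free $S$-module, and $\Tor_1^T(X,S)=\Tor_1^T(X^{\tor},S)$.
\item The functor $\Tor_1^T(-,S)$ is exact on $S$-modules, and $[\Tor_1^T(D,S)]=\kappa[D]$.
\item The module $K\otimes X$ is split, $(K\otimes X)^{\tor}=K\otimes X^{\tor}$, and $(K\otimes X)\otimes_TS=K\otimes(X\otimes_TS)$.
\item For $i\ge1$ we have $\beta_i(K\otimes D)=\beta_{i+2}(D)$.
\end{enumerate}
\end{lem}

\begin{proof}
For (1), the image of a submodule in the free summand is free, so it splits off.
Part (2) is clear.
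For (3), note that $\Tor_2^T=0$ and $D\otimes_TS=D$, and use the exact sequence
\[
0\to\Tor_1^T(D,S)\to D\otimes V\otimes S\to D\otimes S\to D\to0.
\]
Over the Hopf algebras $T$ and $S$, the tensor product of a free module with any module is free.
This gives the first two claims of (4), and it shows that the natural surjection $(K\otimes X)\otimes_TS\to K\otimes(X\otimes_TS)$ is between modules with equal Hilbert series.
It also gives (5), on tensoring \eqref{K} with $D$.
\end{proof}

\begin{lem}\label{tensorM}
For any complex $X$ of right $T$-modules, $H(X\otimes_TM)$ is split, and the inclusion $T\subseteq M$ induces an isomorphism $H(X)\otimes_TS\cong H(X\otimes_TM)^{\tor}$.
The same holds with left and right exchanged.
\end{lem}

\begin{proof}
The complex $X\otimes_TM$ is the cone of $X\otimes\Lambda\otimes T\to X$.
On homology this map has cokernel $H(X)\otimes_TS$, and its kernel is a submodule of a free module.
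\end{proof}

The module $A_s$ is accessible through its derived version $U_s:=H(\F\otimes_TM^s)$.

\begin{lem}\label{U}
For $s\ge0$ the module $U_s$ is split, and $\rho$ induces an isomorphism $U_s\otimes_TS\cong U_{s+1}^{\tor}$.
The latter is $\F$ in homological degree $0$, is a free $S$-module in positive homological degrees, and has
\[
[U_{s+1}^{\tor}]=1+(qz+\sigma y)\sum_{j<s}u_j.
\]
For $s\ge1$ there are exact sequences of right $T$-modules, compatible with $\rho$,
\begin{equation}\label{key}
0\to A_s\to U_s\to(K\otimes A_{s-1})\sh\to0.
\end{equation}
\end{lem}

\begin{proof}
We have $U_0=\F$, so the first sentence follows from Lemma \ref{tensorM}.
The complex $\F\otimes_TM=\F\oplus(\Lambda\otimes T)\sh$ has zero differential.
By induction,
\[
U_s\cong\F\oplus\bigoplus_{j<s}(\Lambda\otimes Y_j)\sh.
\]
Each $Y_j\otimes_TS$ is a free $S$-module by Lemma \ref{hopflemma}, and its generators are counted by $u_j$ because $\Pi_j$ is symmetric.
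With Lemma \ref{small}, this proves the second sentence.

Since $M^s$ is free on the left, the sequence $0\to V\otimes M^s\to M^s\to\F\otimes_TM^s\to0$ is exact.
It yields
\[
0\to A_s\to U_s\to\ker(V\otimes Y_s\to Y_s)\sh\to0.
\]
Write $M^s=M\otimes_TM^{s-1}$.
By the left-handed form of Lemma \ref{tensorM}, $Y_s$ contains the sub-bimodule $Y'=S\otimes_TY_{s-1}$, and the quotient is free on the left.
So we may replace $Y_s$ by $Y'$ in the kernel above.

Lemma \ref{hopflemma}, applied to the left action, gives $Y'\cong S\otimes A_{s-1}$.
By \eqref{hopf} for the right action, this isomorphism carries right multiplication by $x$ to $x\otimes1+1\otimes x$.
Hence the kernel is $K\otimes A_{s-1}$.
Every step is natural with respect to $\rho$.
\end{proof}

\subsection{Periodicity}

We have $A_0=U_0=\F$, and $A_s\subseteq U_s$ in general, so every $A_s$ is split.
Set $D_s:=A_s^{\tor}$.
By Lemma \ref{U}, the map $\rho$ induces
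\[
\rho_s\colon A_s\otimes_TS\longrightarrow D_{s+1}.
\]
Let $R_s:=\ker\rho_s$ and $E_{s+1}:=\coker\rho_s$, and put $E_0:=D_0=\F$.
The next lemma shows that $\rho_s$ is very nearly an isomorphism.

\begin{lem}\label{period}
For $s\ge0$ there is an exact sequence of $S$-modules
\begin{equation}\label{four}
0\to D_{s+1}\to U_{s+1}^{\tor}\to(K\otimes D_s)\sh\to(K\otimes E_s)\sh\to0,
\end{equation}
whose last map is induced by the quotient $D_s\to E_s$.
We have $R_s=0$ unless $s\equiv1\pmod3$.
We have $E_s=0$ unless $3\mid s$, in which case $[E_s]=q^{2s/3}\kappa^s$.
\end{lem}

\begin{proof}
For $s=0$, the module $U_1^{\tor}=\F$ lies in homological degree $0$.
This gives \eqref{four}, together with $D_1=\F$ and $R_0=E_1=0$.

For $s\ge1$, the sequences \eqref{key} and Lemma \ref{split}(4) give a commutative diagram with exact rows
\[
\begin{array}{ccccccccc}
&&A_s\otimes_TS&\to&U_s\otimes_TS&\to&\big(K\otimes(A_{s-1}\otimes_TS)\big)\sh&\to&0\\[2pt]
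&&\big\downarrow{\scriptstyle\rho_s}&&\big\downarrow{\scriptstyle\cong}&&\big\downarrow{\scriptstyle1\otimes\rho_{s-1}}&&\\[2pt]
0&\to&D_{s+1}&\to&U_{s+1}^{\tor}&\to&(K\otimes D_s)\sh.&&
\end{array}
\]
The image of the lower right map is therefore $K\otimes\operatorname{im}\rho_{s-1}$, which proves \eqref{four}.
The snake lemma gives $E_{s+1}\cong(K\otimes R_{s-1})\sh$.

The diagram also shows that $R_s$ is the kernel of $A_s\otimes_TS\to U_s\otimes_TS$.
By the long exact Tor sequence of \eqref{key}, this is the cokernel of
\[
\Tor_1^T(U_s,S)\to\Tor_1^T\big((K\otimes A_{s-1})\sh,S\big).
\]
By Lemma \ref{split}(2)--(4) and \eqref{four} for $s-1$, that cokernel is $\Tor_1^T\big((K\otimes E_{s-1})\sh,S\big)$.
So for $s\ge1$,
\[
[E_{s+1}]=q\kappa[R_{s-1}],\qquad [R_s]=q\kappa^2[E_{s-1}].
\]
It follows that $[E_{s+3}]=q^2\kappa^3[E_s]$ for $s\ge0$.
The initial values are $[E_0]=1$ and $[E_1]=[E_2]=0$, and the remaining claims follow.
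\end{proof}

\begin{lem}\label{highertor}
For $s\ge0$ and $i\ge1$,
\[
\beta_i(D_s)=\sum_{j=0}^{\lfloor2s/3\rfloor}q^j\,\el_{3j+i}.
\]
\end{lem}

\begin{proof}
This holds for $D_0=D_1=\F$, by the Koszul resolution.
Let $s\ge1$ and $D'=\operatorname{im}\rho_{s-1}$.
By \eqref{four} and Lemma \ref{U}, the module $D_{s+1}$ is $\F$ in homological degree $0$.
In positive degrees it is the kernel of a surjection from a free $S$-module onto $(K\otimes D')\sh$.
With Lemma \ref{split}(5), this gives
\[
\beta_i(D_{s+1})=\el_i+q\,\beta_{i+1}(K\otimes D')=\el_i+q\,\beta_{i+3}(D').
\]
If $3\nmid s$, then $E_s=0$, so $D'=D_s$.
In this case $\lfloor2(s+1)/3\rfloor=\lfloor2s/3\rfloor+1$.
If $3\mid s$, then $R_{s-1}=0$, so $D'\cong A_{s-1}\otimes_TS$ is the sum of $D_{s-1}$ and a free $S$-module.
In this case $\lfloor2(s+1)/3\rfloor=\lfloor2(s-1)/3\rfloor+1$.
Either way the claim follows by induction.
\end{proof}

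We can now prove the formula for $\varepsilon_{C_r}$.

\begin{proof}[Proof of Theorem \ref{cycles}]
Let $s=r-1$, so that $m=\lfloor2s/3\rfloor+1$.
From $[D_s]=\sigma\sum_i(-1)^i\beta_i(D_s)$ and Lemma \ref{highertor} we get
\[
\sigma\beta_0(D_s)=[D_s]+\sum_{j<m}q^j\Omega_{3j+1}.
\]
The free summand of $A_s$ has generators counted by $(1-t)(u_s-[D_s])$.
Therefore
\begin{equation}\label{gens}
\sigma\,[A_s/A_sV]=zu_s+\kappa[D_s]+\sum_{j<m}q^j\Omega_{3j+1}.
\end{equation}
Moreover, \eqref{four} gives
\begin{equation}\label{Drec}
[D_{p+1}]=[U_{p+1}^{\tor}]-q\kappa[D_p]+q\kappa[E_p]\qquad(p\ge0).
\end{equation}

Equations \eqref{pathrec}, \eqref{sun}, \eqref{gens} and \eqref{Drec}, with Lemmas \ref{U} and \ref{period}, express $h(O_r)$ as a polynomial in $y$ whose coefficients do not depend on $\ell$.
So does \eqref{main}, since each vertex $v\notin W$ contributes $y_v\tau^\ell=y$ together with its leaves.
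The constant term of the second polynomial comes from $W=\cV$, and it is $(1+q)\sigma\varepsilon_{C_r}$.
As $\ell$ varies, $y$ takes infinitely many values in an integral domain, so the two polynomials are equal.
It remains to evaluate the first one at $y=0$.

At $y=0$ we have $u_p=\alpha^p$, and $[U_{p+1}^{\tor}]=1+qz\sum_{j<p}\alpha^j=\alpha^p$.
We claim that
\[
(1+q)[D_p]=\alpha^p+c_p\kappa^p,\qquad\text{where } c_p=-(-q)^{\lfloor2p/3\rfloor+1}.
\]
This is true for $p=0$.
Since $1+q-q\kappa=\alpha$, equation \eqref{Drec} reduces the inductive step to two identities: $c_{p+1}=-qc_p$ when $3\nmid p$, and $c_{p+1}=-qc_p+(1+q)q^{2p/3+1}$ when $3\mid p$.
Both hold.

Now multiply \eqref{gens} by $1+q$, and use $(1+q)z+\kappa=\alpha$.
By \eqref{sun}, the constant term is
\[
\alpha^{s+1}+c_s\kappa^{s+1}+(1+q)\sum_{j<m}q^j\Omega_{3j+1},
\]
which is the right side of \eqref{cycleformula}.
\end{proof}

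\begin{proof}[Proof of Corollary \ref{cactus}]
Every block of every $\Gamma[W]$ is again a cycle or has two vertices, so each factor in \eqref{main} has been computed.
The numerical reading does not depend on $\F$.
Since $F_n(\Gamma)$ has the homotopy type of a finite complex, the universal coefficient theorem shows that its integral homology is torsion-free.
\end{proof}

\section{Appendix}\label{appendix}

We end with a few values of the formulas.
Write $b_i(n)=\dim H_i(F_n(\Gamma);\F)$.

\subsection{Trees}
For the tree shaped like the letter H, Theorem \ref{trees} gives
\[
\sum_nb_1(n)\frac{t^n}{n!}=e^t\Big(1+(1-t)e^t+\frac{2(2t-1)}{(1-t)^2}\Big).
\]
Thus $b_1(n)=3,31,247$ for $n=2,3,4$.
The equivariant reading gives $\ch H_1(F_2)=2s_2+s_{11}$, corresponding to the two star classes and the H-class of \cite{CL}.

There are two trees with exactly four essential vertices, all trivalent.
Their unordered configuration spaces have the same Betti numbers.
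In the ordered case, $(b_1(4),b_2(4))$ is $(487,78)$ when the essential vertices lie on a path, and $(481,72)$ when they do not.

\subsection{Graphs with cycles}
For $r=3$, Theorem \ref{cycles} simplifies to
\[
\varepsilon_{C_3}=1+q\Big(2-2t-\frac{t^2}2+\frac{t^3}6\Big)+q^2(1-t)^3e^{2t}.
\]
For the triangle with one leaf at each vertex, this gives $b_1(n)=1,7,37,182$ for $n=1,2,3,4$, and $b_2(4)=37$.
For the square with one leaf at each vertex, $(b_1(4),b_2(4))=(242,97)$.

For the graph $\Theta_4$ itself, Theorem \ref{multi} gives
\[
\sum_nb_1(n)\frac{t^n}{n!}=e^t\Big(3t+\frac{5t^2}2+\frac{t^3}3\Big).
\]
In particular $b_1(3)=26$, in agreement with the fact that $F_3(\Theta_4)$ is homotopy equivalent to a closed surface of genus $13$ \cite{CL}.

\end{document}
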